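# A short proof of Wang's Bernstein theorem for convex translating solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-J. Wang proved that in two dimensions every entire convex solution of the translating soliton equation, or of the level set equation of curve shortening, is rotationally symmetric. We give a short and elementary proof. Its main ingredient is a sharp inequality for the moment of inertia of a plane convex set. This inequality forces the level curves to become circular so quickly that Alexandrov reflection applies. No blow-down limits, curvature estimates or Liouville theorems are needed.

## 1. Introduction

Translating solutions are the models for slowly forming singularities of the mean curvature flow. The graph of a function $u$ translates upward with unit speed when

$$\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=\frac1{\sqrt{1+|Du|^2}}.\tag{1.1}$$

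In [17], Wang treated (1.1) as the case $\sigma=1$ of the family

$$\mathcal L_\sigma[u]:=\sum_{i,j}\Big(\delta_{ij}-\frac{u_iu_j}{\sigma+|Du|^2}\Big)u_{ij}=1,\qquad 0\le\sigma\le1.\tag{1.2}$$

For $\sigma=0$ the equation is understood in the viscosity sense, and it says that the level sets $\{u=-t\}$ move by mean curvature. Our purpose is to give a simpler proof of his Bernstein theorem [17, Theorem 1.1].

**Theorem 1.1.** *Let $0\le\sigma\le1$, and let $u$ be a convex solution of (1.2) defined on all of $\mathbf R^2$. Then there is a point $z$ such that $u(x)$ depends only on $|x-z|$.*

Wang's proof has three stages.

1. A dyadic induction shows that a solution with a thin sublevel set is confined to a strip.
2. The Gage–Hamilton theorem [9] shows that the blow-down of an entire solution is round.
3. An iteration improves the asymptotics until Bernstein's Liouville theorem applies to the Legendre transform.

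Each stage has since been revisited. The first is reworked in [1, 2, 3] and recently in [15], always by a dyadic induction. Bourni, Langford and Tinaglia [2, 3] obtain the second from Huisken's monotonicity formula and the classification of convex shrinkers. Haslhofer [11] replaces the third by a blow-down analysis of the rotation Jacobi field. He assumes noncollapsing, which for entire convex solutions follows from [1, 4]. Combining these results gives the shortest earlier proof known to us.

We use none of these results. Let $J(h)$ be the moment of inertia of $\{u<h\}$ about its centroid, minus that of a disc of the same area. When $\sigma=0$, Proposition 3.1 below gives

$$J'\ge 3J/h.\tag{1.3}$$

An entire solution has $J=o(h^3)$, so $J\equiv0$, and this settles the case. When $\sigma=1$, we bound the diameter of the level curves with two explicit barriers. Then (1.3) survives, with a slightly smaller constant and an error $O(1/h)$. It follows that on a sequence of level curves all normal lines pass within $o(1)$ of the centroid, and reflection finishes the proof. Apart from interior regularity, the only result we need from PDE theory is the weak comparison principle on a bounded domain.

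Several of the ideas have earlier sources.

- The concave chord function in Lemma 2.3, and the principle that a thin sublevel set is long, are Wang's [17, §2.1]. The parabolic form of the differential inequality for this function is used in [2, 3, 15]. We replace the induction in those papers by one barrier.
- Deriving roundness from an inequality for convex curves goes back to Gage [8]. Another monotone quantity was used for compact ancient solutions in [6].
- Choosing a new centre at each level also occurs in [11, 17].
- Lemma 3.2 is Alexandrov reflection, in the support function form of Chow and Gulliver [5]. Reflection was applied to translators with prescribed asymptotics in [13].

We have not found Proposition 3.1, or this use of $J$, in the literature.

Section 2 contains three estimates for the level sets, and Section 3 proves Theorem 1.1. Section 4 has some closing remarks. We do not treat the higher dimensional results of [17].

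## 2. Level set estimates

For $\sigma>0$ the substitution $\sigma^{-1}u(\sqrt\sigma\,x)$ reduces (1.2) to the case $\sigma=1$. So from now on $\sigma\in\{0,1\}$, and $u$ is a convex solution on $\mathbf R^2$.

If $\sigma=1$, then $u$ is smooth. If $\sigma=0$, then by standard interior regularity [7], $u$ is a smooth classical solution outside its (possibly empty) set of minimum points. That set is convex and has no interior, since constants are not solutions. Hence it has measure zero. The letter $C$ denotes constants that may depend on $u$ but not on the level $h$.

**Lemma 2.1.** *We have $u(x)/|x|\to\infty$ as $|x|\to\infty$.*

*Proof.* Otherwise, after a rotation, there are points $p_k$ and a constant $a$ with $|p_k|\to\infty$, $p_k/|p_k|\to e_1$ and $u(p_k)\le a|p_k|$. Convexity on the segments from $x$ to $p_k$ gives, in the limit, $u(x+te_1)\le u(x)+at$ for all $x$ and all $t>0$. Thus $u_1\le a$.

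Let $\ell\le u$ be an affine function. For any $R>0$, if $|x_2|\le R$ and $x_1$ is large, then

$$u_1(x)\ge\frac{\ell(x)-u(0,x_2)}{x_1}\ge \ell_1-1 .$$

So there is $m>0$, independent of $R$, such that $\sigma+u_1^2\le m^2$ on a half-strip $[X,\infty)\times[-R,R]$.

By convexity, $2|u_1u_2u_{12}|\le u_2^2u_{11}+u_1^2u_{22}$. Hence, almost everywhere in the half-strip, (1.2) gives

$$1\le2\,\frac{(\sigma+u_2^2)u_{11}+(\sigma+u_1^2)u_{22}}{\sigma+|Du|^2}
\le 2u_{11}+2m\,\partial_2\arctan\frac{u_2}m .$$

Integrate over $[X,X+T]\times[-R,R]$, using that $u_i$ is monotone in $x_i$. We get $2RT\le 8mR+2\pi mT$. This is false for $R=4m$ and large $T$. $\square$

In particular $u$ has a minimum, and we normalize so that $u\ge u(0)=0$. For $h>0$ put

$$\Omega_h=\{u<h\},\qquad \Gamma_h=\partial\Omega_h,\qquad A(h)=|\Omega_h|,\qquad d(h)=\operatorname{diam}\Omega_h .$$

Let $\gamma$ be the outer unit normal of $\Gamma_h$ and $\kappa\ge0$ its curvature. As $h$ increases, $\Gamma_h$ moves outward with speed $q=1/|Du|$. Lemma 2.1 and the convexity inequality $x\cdot Du\ge u$ give

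$$d(h)=o(h),\qquad q\le d(h)/h\ \text{ on }\Gamma_h.\tag{2.1}$$

Equation (1.2) reads $\kappa|Du|+\sigma u_{\gamma\gamma}/(\sigma+|Du|^2)=1$. Therefore

$$0\le q-\kappa\le\sigma q^3u_{\gamma\gamma}.\tag{2.2}$$

Define

$$\mu(h)=\int_{\Gamma_h}(q-\kappa)\,ds=A'(h)-2\pi\ge0 .$$

If $\sigma=0$, then $q=\kappa$ and $A=2\pi h$. The next two lemmas are needed only for $\sigma=1$.

**Lemma 2.2.** *If $\sigma=1$, then $\mu(h)\le Cd(h)^2/h^2$ for $h\ge1$. In particular $A(h)/h\to2\pi$ as $h\to\infty$.*

*Proof.* Since $q_\gamma=-q^2u_{\gamma\gamma}$, the first variation formula together with (2.1) and (2.2) gives

$$\mu'=\frac d{dh}\int_{\Gamma_h}q\,ds=\int_{\Gamma_h}(\kappa q^2-q^3u_{\gamma\gamma})\,ds\le\frac{2\pi d^2}{h^2}-\mu .$$

As $d$ is increasing,

$$\mu(h)\le e^{1-h}\mu(1)+2\pi d(h)^2\int_1^he^{t-h}t^{-2}\,dt\le Cd(h)^2/h^2 .$$

By (2.1), $\mu\to0$. $\square$

The *width* of a bounded convex set $\Omega$ is the least distance between two parallel supporting lines. We need two elementary facts.

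(a) In every direction $\Omega$ has a chord at least as long as its width. Indeed, the support function of $\Omega-\Omega$ is at least the width, so this set contains the disc of that radius about the origin.

(b) If $\Omega$ has a vertical chord of length $l$, then its projection to the $x_1$-axis has length at most $2|\Omega|/l$. This holds because the length of vertical chords is a concave function.

Together they give $\text{width}\cdot\text{diameter}\le2|\Omega|$.

**Lemma 2.3.** *If $\sigma=1$, then $d(h)\le C\sqrt h$ for large $h$.*

*Proof.* Let $h\ge100$ be so large that $A(t)\le7t$ for all $t\ge h$, and put $\omega=\sqrt h/10\ge1$. If $\Omega_h$ has width at least $\omega$, then $d(h)\le14h/\omega$ and we are done.

Otherwise there is $H>h$ such that $\Omega_H$ has width exactly $\omega$, because the sets $\Omega_t$ vary continuously and exhaust the plane. Rotate the axes so that $\Omega_H$ lies in a horizontal strip of width $\omega$. Then $|x_2|<\omega$ in $\Omega_H$.

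*Claim 1. For $50\omega^2\le t\le H$, the projection of $\Omega_t$ to the $x_1$-axis contains the interval $|x_1|\le t/(3\omega)$.*

The functions $v=\pm2\omega x_1+x_2^2$ satisfy

$$\mathcal L_1[v]=\frac{2(1+4\omega^2)}{1+4\omega^2+4x_2^2}>1\quad\text{in }\Omega_H .$$

So $u-v$ has no interior minimum in $\Omega_t$. Since it vanishes at the origin, $v\ge t$ at some point of $\Gamma_t$. At that point $\pm2\omega x_1\ge t-\omega^2>2t/3$, which proves the claim.

*Claim 2. The chord of $\Omega_h$ on the line $x_1=0$ has length at least $\omega/336$.*

Write $\Omega_t=\{g^-(x_1,t)<x_2<g^+(x_1,t)\}$ and $g=g^+-g^-$. Since $u$ is convex, $g^+$ and $-g^-$ are concave in $(x_1,t)$. They are smooth where the chord is nonempty, because $u_2\ne0$ at its endpoints.

Equation (1.1) says that the mean curvature of the graph of $u$ equals the vertical component of its upward unit normal. Express this for the two sheets $x_2=g^\pm(x_1,t)$. For $f=g^+$ and for $f=-g^-$ we obtain

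$$f_t+\Delta f=\frac{D^2f(Df,Df)}{1+|Df|^2}\le0,$$

where $D$ and $\Delta$ act in $(x_1,t)$. By Claim 1, it follows that $g>0$ and $g_t+\Delta g\le0$ on

$$Q=\{(x_1,t):\ 50\omega^2\le t\le H,\ |x_1|\le t/(4\omega)\}.$$

By (a) and (b), the concave function $g(\cdot,H)$ has maximum at least $\omega$, and its interval of definition has length at most $14H/\omega$. By Claim 1, the top side of $Q$ stays at distance at least $H/(12\omega)$ from both ends of this interval. Hence $g\ge\omega/168$ on the top side.

Now let

$$\zeta=1-\frac{16\omega^2x_1^2}{t^2}-\frac{50\omega^2}t .$$

Then $\zeta\le1$ on the top side of $Q$ and $\zeta\le0$ on the other three sides. Since $t\ge50$ in $Q$,

$$\zeta_t+\Delta\zeta=\frac{32\omega^2x_1^2}{t^3}\Big(1-\frac3t\Big)+\frac{\omega^2}{t^2}\Big(18-\frac{100}t\Big)>0 .$$

Thus $g-\omega\zeta/168$ is nonnegative on $\partial Q$ and has no interior minimum, so it is nonnegative in $Q$. As $h=100\omega^2$, we have $\zeta(0,h)=1/2$, and Claim 2 follows.

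By Claim 2 and (b), the projection of $\Omega_h$ to the $x_1$-axis has length at most $Ch/\omega$. Since $|x_2|<\omega$ in $\Omega_h$, we conclude that $d(h)\le C\sqrt h$. $\square$

## 3. Proof of Theorem 1.1

### 3.1. An inequality for the moment of inertia

Let $\Omega$ be a bounded convex domain with smooth boundary $\Gamma$, area $A$ and centroid $z$. Write $e=e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp=e'(\theta)$. Let

$$w(\theta)=\sup_{x\in\Omega}\,(x-z)\cdot e(\theta)$$

be the support function about $z$, and define

$$J=\int_\Omega|x-z|^2dx-\frac{A^2}{2\pi},\qquad P=\int_0^{2\pi}(w')^2\,d\theta .$$

Here $J\ge0$, since the disc centred at $z$ minimizes $\int|x-z|^2$ among sets of area $A$.

We recall the standard properties of $w$ (see [14]), which do not require $\kappa>0$. The function $w$ is Lipschitz, $w''+w\ge0$ as a distribution, and $2A=\int(w^2-(w')^2)\,d\theta$. The Gauss map carries $\kappa\,ds$ to $d\theta$. For almost every $\theta$, the point of $\Gamma$ with normal $e$ is $z+we+w'e^\perp$. Consequently

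$$\int_0^{2\pi}w^2d\theta=2A+P,\qquad\int_\Gamma|x-z|^2\kappa\,ds=2A+2P,\qquad\int_\Gamma(x-z)\kappa\,ds=2\int_0^{2\pi}we\,d\theta.\tag{3.1}$$

**Proposition 3.1.** *For every such domain, $AP\ge3\pi J$.*

*Proof.* Take $z=0$. Fix $\theta$, and put $\bar w=w(\theta+\pi)$, $\beta=w-\bar w$ and $\xi=x\cdot e$. Then $\xi$ ranges over $(-\bar w,w)$ in $\Omega$. Let

$$N(\xi)=(w-\xi)(\xi+\bar w)=w\bar w+\beta\xi-\xi^2,$$

so that

$$-(N^2)''=4w\bar w-2\beta^2+12\beta\xi-12\xi^2 .$$

Let $g(\xi)$ be the length of the chord of $\Omega$ perpendicular to $e$ at position $\xi$. On each of the two arcs of $\Gamma$, written as a graph $f(\xi)$, we have $|f''|\,d\xi=(\gamma\cdot e^\perp)^{-2}\kappa\,ds$. Since $\int_\Omega\xi\,dx=0$, two integrations by parts give

$$(4w\bar w-2\beta^2)A-12\int_\Omega\xi^2dx=-\int(N^2)''g\,d\xi=-\int N^2g''\,d\xi=\int_\Gamma\frac{N^2}{(\gamma\cdot e^\perp)^2}\,\kappa\,ds .$$

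There are no boundary terms, because $N^2$ has double zeros at the endpoints, while $g$ and, by concavity, $Ng'$ are bounded. In the last integral we omit the set where $\gamma=\pm e$, which is null for $\kappa\,ds$.

Apply the inequality $N^2/b^2\ge2\lambda N-\lambda^2b^2$ with $b=\gamma\cdot e^\perp$ and $\lambda=A/\pi$. Since $\int_\Gamma b^2\kappa\,ds=\pi$, we get

$$(4w\bar w-2\beta^2)A-12\int_\Omega\xi^2dx\ \ge\ \frac{2A}\pi\int_\Gamma N\kappa\,ds-\frac{A^2}\pi.\tag{3.2}$$

We now integrate in $\theta$. Put $B=\int\beta^2d\theta$ and $p=\int_\Gamma x\kappa\,ds$. By (3.1),

$$\int_0^{2\pi} w\bar w\,d\theta=2A+P-\frac B2,\qquad\int_0^{2\pi}\beta e\,d\theta=p .$$

Also $\int(x\cdot e)^2d\theta=\pi|x|^2$. Hence

$$\int_0^{2\pi}\!\!\int_\Gamma N\kappa\,ds\,d\theta=2\pi\Big(2A+P-\frac B2\Big)+|p|^2-\pi(2A+2P)\ge2\pi A-\pi B .$$

So the integral of (3.2) yields

$$A(8A+4P-4B)-12\pi\int_\Omega|x|^2dx\ge2A^2-2AB .$$

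This rearranges to $4AP\ge12\pi J+2AB$, and $B\ge0$. $\square$

From now on $z,w,J,P$ refer to $\Omega_h$. Because $z$ is the centroid, its motion does not contribute to $J'$. Therefore, by (3.1),

$$J'=\int_{\Gamma_h}\Big(|x-z|^2-\frac A\pi\Big)q\,ds=2P+\int_{\Gamma_h}\Big(|x-z|^2-\frac A\pi\Big)(q-\kappa)\,ds.\tag{3.3}$$

We also have the trivial bound $0\le J\le Ad^2$.

### 3.2. The case $\sigma=0$

**Theorem 3.1.** *If $\sigma=0$, then $u(x)=\frac12|x-z|^2$ for some fixed point $z$.*

*Proof.* Here $q=\kappa$ and $A=2\pi h$. By (3.3) and Proposition 3.1,

$$J'=2P\ge3J/h .$$

So $J/h^3$ is nondecreasing. But $0\le J/h^3\le2\pi d^2/h^2$, which tends to $0$ as $h\to\infty$ by (2.1). Hence $J\equiv0$ and $P\equiv0$. Thus $\Omega_h$ is the disc of radius $\sqrt{2h}$ about $z(h)$. The centre is constant, since $Az'=\int_{\Gamma_h}(x-z)\kappa\,ds=0$. $\square$

### 3.3. The case $\sigma=1$

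**Theorem 3.2.** *If $\sigma=1$, then $u$ is rotationally symmetric about some point.*

We need two lemmas. Let $\delta(h)=\|w'\|_{L^\infty}$. Geometrically, this is the largest distance from $z(h)$ to a normal line of $\Gamma_h$.

**Lemma 3.1.** *There is a sequence $h_k\to\infty$ with $\delta(h_k)\to0$.*

*Proof.* Let $h$ be large. By Lemmas 2.2 and 2.3, $d\le C\sqrt h$ and $\mu\le C/h$. Both $\sqrt{A/\pi}$ and $|x-z|$, for $x\in\Gamma_h$, lie between $\min w$ and $\max w$. Hence

$$\big||x-z|^2-A/\pi\big|\le2d\,(\max w-\min w)\le C\sqrt{hP}\quad\text{on }\Gamma_h .$$

Since $q-\kappa\ge0$, (3.3) gives

$$J'\ge2P-C\sqrt{P/h}\ge\tfrac74P-C/h .$$

By Proposition 3.1 and Lemma 2.2,

$$\frac{5J}{2h}\le\frac{5A}{6\pi h}P=\Big(\frac53+o(1)\Big)P\le\frac{17}{10}P .$$

Subtracting, we obtain

$$h^{5/2}\big(h^{-5/2}J\big)'\ge\frac P{20}-\frac Ch .$$

The function $h^{-5/2}J$ is nonnegative and tends to $0$, because $J\le Ad^2\le Ch^2$. So its derivative is nonpositive along some sequence $h_k\to\infty$. Along this sequence $P(h_k)\le C/h_k$.

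Finally, $w''\ge-w\ge-d$ and $|w'|\le d$. So $|w'|\ge\delta/2$ on an interval of length $\delta/(2d)$, lying on one side of a point where the supremum $\delta$ is attained as a one-sided limit. Thus $\delta^3\le8dP$, and

$$\delta(h_k)^3\le Ch_k^{-1/2}\to0.\qquad\square$$

**Lemma 3.2.** *Let $e$ be a unit vector. If $x\in\Omega_h$ and $(x-z(h))\cdot e>2\delta(h)$, then $Du(x)\cdot e\ge0$.*

*Proof.* Translate so that $z(h)=0$, and put $\lambda=x\cdot e>2\delta$. Regard $w$ as a function of unit vectors. Then $|w(\nu)-w(\nu')|\le\frac\pi2\delta|\nu-\nu'|\le\lambda|\nu-\nu'|$.

Let $y^*$ be the reflection of $y$ in the line $\{y\cdot e=\lambda\}$, and let $U=\Omega_h\cap\{y\cdot e>\lambda\}$. We first show that $y^*\in\overline\Omega_h$ for every $y\in\overline U$. Let $\nu$ be a unit vector. If $\nu\cdot e\ge0$, then $y^*\cdot\nu\le y\cdot\nu\le w(\nu)$. If $\nu\cdot e<0$, put $\nu'=\nu-2(\nu\cdot e)e$. Then

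$$y^*\cdot\nu=y\cdot\nu'-\lambda|\nu-\nu'|\le w(\nu')-\lambda|\nu-\nu'|\le w(\nu).$$

So $y^*\in\overline\Omega_h$, as asserted.

It follows that $u(y^*)\le u(y)$ on $\partial U$. Both sides solve (1.1) smoothly on $\overline U$, so their difference solves a linear elliptic equation with no zeroth order term. By the weak maximum principle [10, Theorem 10.1], $u(y^*)\le u(y)$ in $U$. Take $y=x+te$ and let $t\downarrow0$. $\square$

*Proof of Theorem 3.2.* Let $h_k$ be as in Lemma 3.1, and put $z_k=z(h_k)$. Every fixed point lies in $\Omega_{h_k}$ for large $k$.

The sequence $z_k$ is bounded. Otherwise, along a subsequence, $|z_k|\to\infty$ and $-z_k/|z_k|\to e$. Lemma 3.2 would then give $Du\cdot e\ge0$ everywhere, contrary to Lemma 2.1.

So we may assume that $z_k\to z$. By Lemmas 3.1 and 3.2,

$$Du(x)\cdot e\ge0\quad\text{whenever }(x-z)\cdot e>0 .$$

For $x\ne z$, let $e$ tend to each of the two unit vectors perpendicular to $x-z$. We find that $Du(x)$ is parallel to $x-z$. Hence $u$ is constant on circles about $z$. $\square$

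Theorems 3.1 and 3.2 together prove Theorem 1.1.

## 4. Applications and remarks

Spruck and Xiao [16] proved that every solution of (1.1) on $\mathbf R^2$ is convex. With Theorem 1.1 this shows that the bowl soliton is the only entire translating graph in $\mathbf R^3$. The argument above can therefore replace [17] for the entire case in the classification of complete translating graphs [12].

The constant $3\pi$ in Proposition 3.1 is sharp, as long thin rectangles with rounded corners show. The exponent in Theorem 3.1 is sharp as well. The Angenent oval $u=\log\cosh x_1-\log\cos x_2$ solves $\mathcal L_0[u]=1$ in a strip and has $J\sim\frac{2\pi}3h^3$. Thus the one inequality (1.3) separates the shrinking circle from the oval, which is why the case $\sigma=0$ needs no strip estimate.
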